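\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{sett}[prop]{Setting}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EU}{\mathsf{E}_U}
\newcommand{\FM}{\mathsf{S}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Monodromy of O'Grady's sixfolds]{Monodromy of O'Grady's sixfolds\\ from ideal sheaves of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mongardi and Rapagnetta that hyperk\"ahler manifolds of $OG6$ type have maximal monodromy group, and hence satisfy the classical bimeromorphic global Torelli theorem. The main point is that a derived autoequivalence of an abelian surface gives a monodromy operator of O'Grady's sixfold as soon as it permutes the twisted ideal sheaves of points. A computation in rank one then replaces the study of stability in rank two.
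\end{abstract}

\maketitle

\section{Introduction}

O'Grady's sixfold \cite{OG} is a symplectic resolution of an Albanese fibre of a moduli space of rank two sheaves on an abelian surface. Its K\"ahler deformations, projective or not, are the hyperk\"ahler manifolds of $OG6$ type. The Beauville--Bogomolov form makes their second cohomology a lattice isometric to $U^3\oplus\langle-2\rangle^2$, where $U$ is the hyperbolic plane \cite{Ra}. We give a new proof of the following result of Mongardi and Rapagnetta \cite{MR}.

\begin{thm}\label{thm:torelli}
Two hyperk\"ahler manifolds $X$ and $Y$ of $OG6$ type are bimeromorphic if and only if $H^2(X,\ZZ)$ and $H^2(Y,\ZZ)$ are Hodge isometric.
\end{thm}

As in \cite{MR}, it is deduced from Verbitsky's Torelli theorem and the computation of the monodromy group, which is where the work lies.

\begin{thm}\label{thm:mon}
If $X$ is of $OG6$ type, then $\Mon^2(X)=O^+(H^2(X,\ZZ))$.
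\end{thm}

The only earlier proof that we know is that of \cite{MR}. The later results of Onorati, Perego and Rapagnetta \cite{OPR} concern K3 surfaces, and those of Buelli \cite{Bu} on abelian surfaces exclude O'Grady's case. The proof in \cite{MR} first determines the monodromy of polarized abelian surfaces. It then combines four polarizations, which requires a wall-crossing analysis and a theorem of C.~Lehn and Pacienza on deformations of birational singular symplectic varieties. Next it uses that two Fourier--Mukai transforms preserve the semistability of all the rank two sheaves concerned, and it ends with two case-by-case orbit computations.

Our argument needs none of these steps. It starts from the remark that the strictly semistable sheaves in O'Grady's moduli space are the extensions of two sheaves of the form $I_x\otimes L$, with $x$ a point and $L\in\Pic^0$. An autoequivalence that permutes the sheaves $I_x\otimes L$ therefore acts near the whole singular locus. Every divisor of the sixfold meets the exceptional one, so the sheaves that get destabilized lie in codimension at least two, and we never have to find them. The result is a monodromy operator with the expected action on cohomology (Proposition \ref{prop:criterion}).

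We apply this criterion, with a single polarization, to a product of two isogenous elliptic curves. Two automorphisms of this surface and the monodromy of its factors generate $SO^+(U^3)$. Mukai's Fourier transform, composed with two twists, gives one more operator. Together with two reflections these operators produce the transvections used in Eichler's criterion, and Theorem \ref{thm:mon} follows in a few lines.

Several ideas come from earlier work. Generating monodromy by deformations and derived equivalences of a surface is Markman's method \cite{Ma1}. Its implementation for $OG6$ by means of a product of elliptic curves, the divisor of non locally free sheaves and Eichler's criterion is that of \cite{MR}. Yoshioka \cite{Yo2} studies Fourier--Mukai transforms through presentations by semi-homogeneous sheaves, of which Lemma \ref{lem:fourier} is an elementary instance, and he remarks that birationality passes from a primitive Mukai vector to its multiples. Birational maps that respect the singular strata appear, for K3 surfaces, in the work of Meachan and Zhang \cite{MZ}, and the most singular stratum is used to control monodromy in \cite{OPR,Bu}. No result of \cite{MR} is used here. The facts on O'Grady's moduli spaces that we quote (Theorem \ref{thm:background}) are also inputs of \cite{MR}. We do not revisit the results of that paper on the locally trivial monodromy of the singular model, on cones, or on lagrangian fibrations.

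Section \ref{sec:prelim} states the background. Section \ref{sec:surface} contains three lemmas on the abelian surface, and Section \ref{sec:moduli} turns them into monodromy operators. Both theorems are proved in Section \ref{sec:total}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices: transvections}
Let $\Lambda$ be an even lattice. We write $O^+(\Lambda)$ for the group of isometries that preserve the orientation of the maximal positive definite subspaces of $\Lambda\otimes\mathbb{R}$, and $SO^+(\Lambda)$ for its subgroup of elements of determinant one. The reflection in a vector $x$ is $R_x$, and $\dv(x)$ is the positive generator of the ideal $(x,\Lambda)$. For $u\in\Lambda$ isotropic and $a\in u^\perp$, the Eichler transvection
\[
t(u,a)\colon x\mapsto x-(a,x)u+(u,x)a-\tfrac12(a,a)(u,x)u
\]
lies in $SO^+(\Lambda)$. By \cite[\S3.1]{GHS} we have $t(-u,a)=t(u,-a)$ and, for $g\in O(\Lambda)$,
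\begin{equation}\label{eq:transv}
t(u,a)\,t(u,a')=t(u,a+a'),\qquad g\,t(u,a)\,g^{-1}=t(gu,ga).
\end{equation}
If $U\subset\Lambda$ is a hyperbolic plane with standard basis $u,u'$, we let $\EU(\Lambda)$ be the group generated by the $t(u,a)$ and $t(u',a)$ with $a\in U^\perp$.

\begin{lem}[Eichler's criterion, {\cite[Proposition 3.3(i)]{GHS}}]\label{lem:eichler}
Suppose that $U^\perp$ contains a hyperbolic plane. If $x,y\in\Lambda$ are primitive, $x^2=y^2$ and $x/\dv(x)\equiv y/\dv(y)$ modulo $\Lambda$, then some element of $\EU(\Lambda)$ maps $x$ to $y$.
\end{lem}

We also need a classical fact about the lattice $\bigwedge^2\ZZ^4\cong U^3$.

\begin{lem}\label{lem:wedge}
The image of $SL_4(\ZZ)$ in $O(\bigwedge^2\ZZ^4)$ is $SO^+(\bigwedge^2\ZZ^4)$.
\end{lem}
\begin{proof}
Let $x_1,\dots,x_4$ be a basis of $\ZZ^4$. Up to sign, the vectors $x_i\wedge x_j$ form standard bases of three orthogonal hyperbolic planes. The elementary matrix $x_i\mapsto x_i+x_j$ acts as $t(x_j\wedge x_k,x_j\wedge x_l)^{\pm1}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. We obtain in this way $t(u,a)$ for all basis vectors $u,a$ in different planes. These generate $SO^+(U^3)$ by \cite[Lemma 3.2 and Proposition 3.3(iii)]{GHS}.
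\end{proof}

\subsection{Monodromy: general results}
A parallel transport operator between two hyperk\"ahler manifolds is an isometry of their second integral cohomology groups obtained by following a path in a smooth proper family of hyperk\"ahler manifolds. Those from $X$ to itself form the group $\Mon^2(X)$. The following results are due to Huybrechts, Markman and Verbitsky.

\begin{thm}\label{thm:general}
Let $X$ and $Y$ be hyperk\"ahler manifolds.
\begin{enumerate}
\item $\Mon^2(X)\subseteq O^+(H^2(X,\ZZ))$ \cite[\S4]{Ma2}.
\item Pull-back by a bimeromorphic map $X\dashrightarrow Y$ is a Hodge isometry and a parallel transport operator \cite{Hu}, \cite[Theorem 3.1]{Ma2}.
\item If some parallel transport operator from $X$ to $Y$ is a Hodge isometry, then $X$ and $Y$ are bimeromorphic \cite{Ve}, \cite[Theorem 1.3]{Ma2}.
\item If $X$ is projective and $D\subset X$ is a prime divisor of negative square, then $R_{[D]}\in\Mon^2(X)$ \cite[Proposition 6.2]{Ma2}.
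\end{enumerate}
\end{thm}

\subsection{O'Grady's moduli spaces: notation and known facts}
Let $A$ be an abelian surface. The origin of any abelian variety is denoted by $o$. We give $H^{ev}(A,\ZZ)$ the Mukai pairing, for which $(r,c,s)^2=c^2-2rs$, and we put
\[
w=(1,0,-1),\qquad \zeta=(1,0,1),\qquad\text{so that}\quad w^\perp=H^2(A,\ZZ)\oplus\ZZ\zeta,\quad \zeta^2=-2.
\]
Let $\cI$ be the set of isomorphism classes of the sheaves $I_x\otimes L$, where $I_x$ is the ideal of a point $x\in A$ and $L\in\Pic^0(A)$. They all have Chern character $w$.

We call a primitive polarization $H$ \emph{generic} if it is orthogonal to no $\xi\in\NS(A)$ with $-10\le\xi^2<0$. This says that $H$ lies on no wall for the vector $2w$ \cite[\S2.1]{PR1}. Stability will mean Gieseker stability for a generic $H$.

\begin{lem}\label{lem:sss}
A sheaf with Chern character $2w$ is strictly semistable if and only if it is an extension of two members of $\cI$.
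\end{lem}
\begin{proof}
The Jordan--H\"older factors of a strictly semistable sheaf are torsion free, with Chern characters $(1,\pm\xi,-1)$ and $\xi\cdot H=0$. Each has colength $\xi^2/2+1$ in its double dual, so $\xi^2\ge-2$. Genericity and the Hodge index theorem give $\xi=0$, and the colength is one. The converse is clear.
\end{proof}

Let $M$ be the moduli space of semistable sheaves with Chern character $2w$. Let $K$ be the fibre through $[I_o\oplus I_o]$ of its Albanese map $\mathrm{alb}\colon M\to A\times\Pic^0(A)$. Let $\pi\colon X\to K$ be the blow up of the reduced singular locus, with exceptional divisor $\Sigma$.

A quasi-universal family over an open subset $S$ of the stable locus $K^s$ is an $S$-flat sheaf $\cF$ on $S\times A$ whose fibre over $[F]$ is $F^{\oplus\rho}$, for a fixed $\rho>0$. With $(r,c,s)^\vee=(r,-c,s)$, it defines
\[
\mu_\cF\colon w^\perp\to H^2(S,\QQ),\qquad
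\mu_\cF(x)=\rho^{-1}\bigl[\,p_{S*}(\ch(\cF)\cdot p_A^*x^\vee)\,\bigr]_{H^2}.
\]
Such families exist, and any two become isomorphic after tensoring with vector bundles from $S$ \cite[Appendix 2]{Mu2}. Tensoring changes $\mu_\cF(x)$ by a multiple of $(x,w)=0$, so $\mu_\cF$ does not depend on $\cF$.

\begin{thm}\label{thm:background}
Let $H$ be generic.
\begin{enumerate}
\item $M$ and $K$ are normal projective varieties, singular exactly at the strictly semistable points. The variety $X$ is a projective hyperk\"ahler manifold of $OG6$ type, and $\Sigma$ is a prime divisor.
\item There is an orthogonal decomposition
\begin{equation}\label{eq:lattice}
H^2(X,\ZZ)=w^\perp\oplus\ZZ\epsilon,\qquad 2\epsilon=[\Sigma],\quad\epsilon^2=-2,
\end{equation}
under which $x\in w^\perp$ restricts to $\mu_\cF(x)$ on $X\setminus\Sigma=K^s$.
\item Consider an abelian scheme of relative dimension two over a smooth connected curve, with a line bundle that is a generic polarization on each fibre. The associated sixfolds form a smooth family, and \eqref{eq:lattice} is compatible with parallel transport, $\epsilon$ being constant.
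\item There is a parallel transport operator preserving $\epsilon$ from O'Grady's original sixfold, for which $A$ is a very general Jacobian, to $X$.
\item O'Grady's original sixfold contains a prime divisor, that of non locally free sheaves, whose class $b$ satisfies $b^2=-4$, $(b,\epsilon)=2$ and $\dv(b)=2$.
\end{enumerate}
\end{thm}

For (1), see \cite{OG,LS} and \cite[Theorem 1.6]{PR1}. For (2) and (3), see \cite[Theorem 1.7, Proposition 2.16 and \S3.2]{PR1} and \cite[\S3]{PR2}. Item (4) is the form in which \cite[Theorem 1.6]{PR1} is proved: the singular varieties $K$ are connected by locally trivial deformations and isomorphisms. Item (5) is \cite[Lemma 4.3.3]{OG} together with \cite[Theorem 3.5.1]{Ra}; see also \cite[Theorem 2.4]{PR2}.

\section{A product of isogenous elliptic curves}\label{sec:surface}

This section involves no moduli spaces of sheaves. We use the following surface from now on.

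\begin{sett}\label{set}
Let $E_1$ be an elliptic curve without complex multiplication and let $\lambda\colon E_1\to E_2$ be an isogeny of degree $7$. Put $A=E_1\times E_2$ and $W_i=H^1(E_i,\ZZ)$. Let $e$ and $f$ be the classes of $\{o\}\times E_2$ and $E_1\times\{o\}$, so that
\[
H^2(A,\ZZ)=\langle e,f\rangle\oplus N,\qquad N=W_1\otimes W_2\cong U^2.
\]
Let $H=\cO(6o)\boxtimes\cO(o)$, which has class $6e+f$.
\end{sett}

On any product $E\times E'$ of elliptic curves, the orthogonal complement of $6e+f$ in the N\'eron--Severi lattice is $\ZZ(6e-f)\oplus\Hom(E,E')$. Here $(6e-f)^2=-12$, and a homomorphism of degree $n$ has square $-2n$. Thus $6e+f$ is generic unless there is an isogeny $E\to E'$ of degree at most $5$. Since $\Hom(E_1,E_2)=\ZZ\lambda$, the polarization $H$ is generic.

\begin{lem}\label{lem:family}
For $i=1,2$, the pair $(A,H)$ is a fibre of a family as in Theorem \ref{thm:background}(3) whose monodromy group on $H^1(A,\ZZ)=W_1\oplus W_2$ is $SL(W_i)$.
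\end{lem}
\begin{proof}
The curves $y^2=x^3+sx+s$, for $s\ne0,-27/4$, have $j$-invariant $1728\cdot4s/(4s+27)$, which takes each value in $\CC\setminus\{0,1728\}$ exactly once. In particular $E_i$ occurs among them. The upper half plane without its elliptic points is a connected $PSL_2(\ZZ)$-cover of $\CC\setminus\{0,1728\}$, so the monodromy group of this family maps onto $PSL_2(\ZZ)$. It then contains an element of order four, hence $-1$, and so it is $SL_2(\ZZ)$.

Multiply this family by the other factor of $A$. Only finitely many of its curves are related to that factor by an isogeny of degree at most $5$. Deleting them makes $6e+f$ generic on every fibre and does not change the monodromy group.
\end{proof}

Let $\hat\lambda$ be the dual isogeny, and define two automorphisms of $A$ by
\[
\alpha(x_1,x_2)=(x_1,x_2+\lambda x_1),\qquad \beta(x_1,x_2)=(x_1+\hat\lambda x_2,x_2).
\]

\begin{lem}\label{lem:generate}
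The actions of $SL(W_1)$, $SL(W_2)$, $\alpha^*$ and $\beta^*$ on $H^2(A,\ZZ)$ generate $SO^+(H^2(A,\ZZ))$.
\end{lem}
\begin{proof}
Let $G\subseteq SL(W_1\oplus W_2)$ be the group that they generate on $H^1(A,\ZZ)$. The set
\[
J=\{m\in\Hom(W_2,W_1):1+m\in G\}
\]
is an additive subgroup of $\Hom(W_2,W_1)\cong M_2(\ZZ)$, stable under multiplication by $SL_2(\ZZ)$ on both sides. Since $SL_2(\ZZ)$ spans $M_2(\ZZ)$, it is a two-sided ideal, so $J=kM_2(\ZZ)$ for some $k\ge0$. As $\alpha^*=1+\lambda^*$, the ideal $J$ contains a matrix of determinant $\pm7$, whence $k=1$. The same argument applies to $\Hom(W_1,W_2)$, using $\beta$. Thus $G$ contains all elementary matrices, and Lemma \ref{lem:wedge} applies.
\end{proof}

A Fourier--Mukai autoequivalence $\Phi$ of $D^b(A)$ induces an isometry $\Phi^H$ of $H^{ev}(A,\ZZ)$. If $\Phi$ permutes $\cI$, then $\Phi^H(w)=w$.

\begin{lem}\label{lem:fourier}
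There is a Fourier--Mukai autoequivalence $\Psi$ of $D^b(A)$ that permutes $\cI$ and such that $\tau=\Psi^H$ satisfies
\[
\tau(e)=e+f-\zeta,\qquad \tau|_N=-\mathrm{id}.
\]
\end{lem}
\begin{proof}
For an elliptic curve $E$, let $\FM$ be the Fourier transform with kernel $\cO(\Delta-\{o\}\times E-E\times\{o\})$. By \cite{Mu1} it is an autoequivalence, and it gives bijections
\[
\{\cO_x\}_{x\in E}\to\Pic^0(E),\qquad \Pic^0(E)\to\{\cO_x[-1]\}_{x\in E},\qquad \Pic^1(E)\to\Pic^{-1}(E).
\]
On $H^1(E)$ it acts as the correspondence $[\Delta]$ does, that is, trivially. Put
\[
\Psi_1=\FM(-)\otimes\cO(-o)[1]\ \text{ on }E_1,\qquad \Psi_2=\FM(-\otimes\cO(o))\ \text{ on }E_2,
\]
and let $\Psi=\Psi_1\boxtimes\Psi_2$. For $x=(x_1,x_2)\in A$ and $L=L_1\boxtimes L_2\in\Pic^0(A)$, the equations
\begin{align*}
\Psi_1(L_1)&=\cO_{y_1}, & \Psi_1(\cO_{x_1})&=P_1(-y_1)[1],\\
\Psi_2(\cO_{x_2})&=P_2, & \Psi_2(L_2)&=P_2(-y_2)
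\end{align*}
define $y=(y_1,y_2)\in A$ and $P=P_1\boxtimes P_2\in\Pic^0(A)$, and the map $(x,L)\mapsto(y,P)$ is a bijection. Applying $\Psi$ to the triangle $I_x\otimes L\to L\to\cO_x$, whose second arrow is not zero, we get a non split extension of sheaves
\[
0\to P_1(-y_1)\boxtimes P_2\to\Psi(I_x\otimes L)\to\cO_{y_1}\boxtimes P_2(-y_2)\to0.
\]
By the K\"unneth formula, the space of extensions with these outer terms is
\[
\Ext^1(\cO_{y_1},P_1(-y_1))\otimes\Hom(P_2(-y_2),P_2)\cong\CC.
\]
Let $C=\{y_1\}\times E_2$. The sequence $0\to\cO_A(-C)\to I_y\to\cO_C(-y)\to0$, tensored by $P$, is also such an extension. It does not split, because $I_y$ is torsion free. Hence $\Psi(I_x\otimes L)\cong I_y\otimes P$, and $\Psi$ permutes $\cI$.

Let $p$ be the class of a point on either curve. The equations above give $\Psi_1^H(p)=p-1$ and $\Psi_2^H(1)=1-p$. Since $e=p\otimes1$, $f=1\otimes p$ and $\zeta=1\otimes1+p\otimes p$, we find
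\[
\tau(e)=(p-1)\otimes(1-p)=e+f-\zeta.
\]
Finally, $\Psi_1$ acts on $W_1$ as $-1$, because of the shift, and $\Psi_2$ acts trivially on $W_2$.
\end{proof}

\section{Monodromy from the moduli space}\label{sec:moduli}

Let $X$ be the sixfold associated with Setting \ref{set}, and put
\[
\Lambda=H^2(X,\ZZ)=H^2(A,\ZZ)\oplus\ZZ\zeta\oplus\ZZ\epsilon,\qquad \Gamma=\Mon^2(X).
\]
Isometries of $H^2(A,\ZZ)$ or of $w^\perp$ are extended to $\Lambda$ by the identity on the remaining summands. In particular, $\Phi^H$ acts on $\Lambda$ whenever $\Phi$ permutes $\cI$. The goal of this section is the following statement.

\begin{prop}\label{prop:operators}
The group $\Gamma$ contains $SO^+(H^2(A,\ZZ))$ and $\tau$.
\end{prop}

\subsection{Autoequivalences that permute ideal sheaves}
We begin with a well known consequence of the Fujiki relation.

\begin{lem}\label{lem:meet}
Every prime divisor $D\subset X$ meets $\Sigma$.
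\end{lem}
\begin{proof}
There is a constant $c>0$ such that $\int_Xx^6=c\,(x,x)^3$ for all $x\in H^2(X,\mathbb{R})$. Differentiating in the directions $[D]$ and $[\Sigma]$ gives
\[
5\int_Xx^4\,[D]\,[\Sigma]=c\,(x,x)\bigl((D,\Sigma)(x,x)+4(x,D)(x,\Sigma)\bigr).
\]
If $D$ and $\Sigma$ were disjoint, the quadratic form $(x,D)(x,\Sigma)$ would be a multiple of $(x,x)$. But the former has rank one or two, and the latter has rank eight.
\end{proof}

The next proposition is the main step. It holds for any abelian surface with a generic polarization.

\begin{prop}\label{prop:criterion}
If a Fourier--Mukai autoequivalence $\Phi$ of $D^b(A)$ permutes $\cI$, then $\Phi^H\in\Gamma$.
\end{prop}
\begin{proof}
Translations and twists by $\Pic^0(A)$ act transitively on $\cI$ and trivially on cohomology, so we may assume that $\Phi(I_o)\cong I_o$.

\emph{Step 1: $\Phi$ acts near the singular locus of $M$.}
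Write $M$ as the good quotient of the open subscheme $Q$ of a Quot scheme that parametrizes semistable sheaves \cite[\S4.3]{HL}. Let $Q^\circ\subseteq Q$ be the invariant subset of quotients $F$ such that $\Phi(F)$ is a semistable sheaf. Being a sheaf and being semistable are open conditions. Thus $Q^\circ$ is open, and over it $\Phi$ transforms the universal quotient into a flat family of semistable sheaves (cf.\ \cite[Theorem 1.6]{Mu3} and \cite[Proposition 2.3.1]{HL}).

The functor $\Phi$ sends an extension of two members of $\cI$ to another such extension. By Lemma \ref{lem:sss}, the closed invariant set $Q\setminus Q^\circ$ therefore consists of stable points. Its image in $M$ is closed, and the complement $V$ of this image is a neighbourhood of the singular locus, with preimage $Q^\circ$. We obtain a morphism
\[
\varphi\colon V\to M,\qquad [F]\mapsto[\Phi(F)].
\]
The same construction for $\Phi^{-1}$ gives a neighbourhood $V'$ of the singular locus and an inverse to $\varphi$. So $\varphi\colon V\to V'$ is an isomorphism.

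\emph{Step 2: $\Phi$ induces a birational automorphism of $X$.}
The rational map $\mathrm{alb}\circ\varphi\circ\pi$ from $X$ to an abelian variety is constant, because $X$ is smooth and simply connected. Since $\varphi$ fixes $[I_o\oplus I_o]$, it maps $K\cap V$ into $K$. Likewise $\varphi^{-1}$ maps $K\cap V'$ into $K$. The resulting isomorphism $K\cap V\to K\cap V'$ lifts to the blow ups of the singular loci:
\[
\psi\colon\pi^{-1}(K\cap V)\xrightarrow{\ \sim\ }\pi^{-1}(K\cap V').
\]
Both open sets contain $\Sigma$, so by Lemma \ref{lem:meet} their complements in $X$ have codimension at least two. As $\psi(\Sigma)=\Sigma$, the operator $\psi^*$ fixes $\epsilon$. It lies in $\Gamma$ by Theorem \ref{thm:general}(2).

\emph{Step 3: $\psi^*$ is the inverse of $\Phi^H$.}
Let $S=K^s\cap V$, seen as an open subset of $X$. Let $\cF$ be a quasi-universal family over $S$, and let $\cF'$ be its transform by $\Phi$ relative to $S$. By Grothendieck--Riemann--Roch,
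\[
\ch(\cF')=(\mathrm{id}\otimes\Phi^H)\ch(\cF)\quad\text{in }H^*(S,\QQ)\otimes H^*(A,\QQ).
\]
Up to the factor $-\rho^{-1}$, the class $\mu_\cF(x)$ is the Mukai pairing of $x$ with the component of $\ch(\cF)$ in $H^2(S,\QQ)\otimes H^{ev}(A,\QQ)$. Since $\Phi^H$ is an isometry, $\mu_{\cF'}(\Phi^Hx)=\mu_\cF(x)$ for all $x\in w^\perp$. On the other hand, $\psi$ identifies $\cF'$ with a quasi-universal family over $\psi(S)=K^s\cap V'$. Hence Theorem \ref{thm:background}(2) gives
\[
(\psi^*\Phi^Hx)|_S=\mu_{\cF'}(\Phi^Hx)=\mu_\cF(x)=x|_S.
\]
The only prime divisor contained in $X\setminus S$ is $\Sigma$, so the kernel of $H^2(X,\QQ)\to H^2(S,\QQ)$ is $\QQ\epsilon$. Thus $\psi^*\Phi^Hx-x$ is a multiple of $\epsilon$. It is also orthogonal to $\epsilon$, since $\psi^*\Phi^H$ is an isometry fixing $\epsilon$. It is therefore zero, and $\Phi^H=(\psi^*)^{-1}\in\Gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:operators}}
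By Lemma \ref{lem:family} and Theorem \ref{thm:background}(3), the group $\Gamma$ contains the isometries induced by $SL(W_1)$ and $SL(W_2)$. The autoequivalences $\alpha^*$, $\beta^*$ and $\Psi$ permute $\cI$, so by Proposition \ref{prop:criterion} it also contains $\alpha^*$, $\beta^*$ and $\tau$. All these operators except $\tau$ act trivially on $H^0(A,\ZZ)$ and $H^4(A,\ZZ)$, so they fix $\zeta$. Lemma \ref{lem:generate} completes the proof. \qed

\section{The full monodromy group and the Torelli theorem}\label{sec:total}

It remains to add two reflections to the operators of Proposition \ref{prop:operators} and to apply Eichler's criterion.

\begin{proof}[Proof of Theorem \ref{thm:mon}]
The statement is invariant under deformation, so we may work with the sixfold $X$ of Section \ref{sec:moduli}. By Theorem \ref{thm:general}(1), we have to show that $O^+(\Lambda)\subseteq\Gamma$. Choose a hyperbolic plane $U\subset N$ with standard basis $u,u'$, and put
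\[
\Pi=\{a\in U^\perp\subset\Lambda:\ t(u,a)\in\Gamma\text{ and }t(u',a)\in\Gamma\}.
\]
By \eqref{eq:transv}, $\Pi$ is an additive group, and it is preserved by every element of $\Gamma$ that acts on $U$ as $\pm\mathrm{id}$. By Proposition \ref{prop:operators} it contains $U^\perp\cap H^2(A,\ZZ)$ and is preserved by $\tau$. So it contains $\zeta=e+f-\tau(e)$, and hence
\[
\EU(w^\perp)\subseteq\Gamma.
\]
The discriminant group of $w^\perp$ has order two. Lemma \ref{lem:eichler} therefore gives:
\begin{itemize}
\item[$(*)$] every vector of square $-2$ and divisibility $2$ in $w^\perp$ is mapped to $\zeta$ by an element of $\EU(w^\perp)$.
\end{itemize}

By Theorem \ref{thm:general}(4), $\Gamma$ contains $R_\epsilon=R_{[\Sigma]}$. By the same result and Theorem \ref{thm:background}(4),(5), it contains $R_b$ for some $b\in\Lambda$ with $b^2=-4$, $(b,\epsilon)=2$ and $\dv(b)=2$. The vector $b+\epsilon$ lies in $\epsilon^\perp=w^\perp$ and has square $-2$ and divisibility $2$. By $(*)$, some element of $\Gamma$ maps $b$ to $\zeta-\epsilon$, so $R_{\zeta-\epsilon}\in\Gamma$. This reflection exchanges $\zeta$ and $\epsilon$ and is the identity on $U$. Thus $\epsilon\in\Pi$, and
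\[
\EU(\Lambda)\subseteq\Gamma.
\]

Now let $g\in O^+(\Lambda)$; we modify it by composing on the left with elements of $\Gamma$. Since $g(\epsilon)$ has divisibility $2$, we can write $g(\epsilon)=2y+m\zeta+n\epsilon$ with $y\in H^2(A,\ZZ)$. Taking squares gives $m^2+n^2\equiv1\pmod 4$, so exactly one of $m$ and $n$ is odd. Using $R_{\zeta-\epsilon}$ we arrange that $n$ is odd, and then using $R_\epsilon$ that $\det g=1$. Now $g(\epsilon)/2\equiv\epsilon/2$ modulo $\Lambda$, so by Lemma \ref{lem:eichler} we can use $\EU(\Lambda)$ to arrange that $g(\epsilon)=\epsilon$. By $(*)$ we can arrange that $g(\zeta)=\zeta$ as well. Transvections have determinant one, so at this point $g$ belongs to $SO^+(H^2(A,\ZZ))\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
One implication is Theorem \ref{thm:general}(2). For the other, let $h\colon H^2(X,\ZZ)\to H^2(Y,\ZZ)$ be a Hodge isometry, and choose a parallel transport operator $g$ from $Y$ to $X$. The signature of $H^2(X,\ZZ)$ is $(3,5)$, so $-\mathrm{id}$ is not in the index two subgroup $O^+(H^2(X,\ZZ))$. By Theorem \ref{thm:mon}, one of $\pm gh$ lies in $\Mon^2(X)$. Then one of the Hodge isometries $\pm h$ is a parallel transport operator, and Theorem \ref{thm:general}(3) shows that $X$ and $Y$ are bimeromorphic.
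\end{proof}

\end{document}
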